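\documentclass[aps,prd,twocolumn,floatfix,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Bt}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Directed-flow response of a tilted fireball from the dilute to the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The directed-flow slope has recently been separated into a geometric driver and a damping factor $1/(1+\Kn/\Kn_0)$ by a fit in the Knudsen number $\Kn$. We derive such a separation and calculate the damping. For a tilted fireball that varies slowly in rapidity $y$, the net transverse momentum is $dP_x/dy=\partial_y(KX')$ at any $\Kn$, where $X'$ is the tilt and $K$ is a single response coefficient. We obtain $K$ for an ideal fluid with any equation of state. In a conformal plasma the leading viscous correction is of order $\Kn\ln^2\Kn$, with a coefficient fixed by the specific shear viscosity and the entropy profile alone. In the dilute limit the single-collision term vanishes. For the Gubser profile we reduce the kinetic problem to $1+1$ dimensions and solve both limits in closed form. The dimensionless coefficient approaches $1.001\,(1-0.428\,\Kn\ln^2\Kn)$ at small $\Kn$ and, for small-angle scattering, $0.0758/\Kn^{2}$ at large $\Kn$. No constant $\Kn_0$ reproduces either limit.
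\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The quark-gluon plasma created at RHIC and the LHC converts its initial shape into momentum anisotropies, which are measured by the Fourier harmonics $v_n$ of the azimuthal particle distribution~\cite{Voloshin}. The rapidity-odd part of the first harmonic, the directed flow, is commonly attributed to a tilt of the fireball in the reaction plane~\cite{Bozek2010}. Its dependence on system size therefore tests how efficiently a finite medium responds to this tilt.

For elliptic flow, the efficiency is often written as
\begin{equation}
 \frac{v}{v^{\mathrm{ideal}}}=\frac{1}{1+\Kn/\Kn_0},
 \label{eq:ansatz}
\end{equation}
where $\Kn$ is the Knudsen number~\cite{Bhalerao,Drescher}. This formula interpolates between two assumed limits: a viscous correction linear in $\Kn$, and a dilute response linear in $1/\Kn$. Nayak and Bairathi~\cite{NB} recently applied it to directed flow. They multiplied it by a driver $\Kn^\kappa$ and fitted the entropy-scaled slopes of five collision systems in the AMPT model. They found $\kappa\approx2$ and $\Kn_0\approx0.27$ with $\chi^2/\mathrm{ndf}=7$, and concluded that incomplete equilibration affects $v_1$ more than $v_2$. Neither factor of the fit was derived.

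The sensitivity of $v_1$ to the early longitudinal pressure was identified by Bo\.zek and Wyskiel-Piekarska~\cite{Bozek2011}. It was then studied numerically in viscous hydrodynamics~\cite{Bozek2012} and in a kinetic calculation of the first fm/$c$ with one transverse dimension~\cite{Bozek2022}. Three-dimensional pre-equilibrium and hybrid simulations are now available~\cite{Kompost3D,OONeNe}. Analytic treatments of the $\Kn$ dependence of flow have concentrated on boost-invariant or two-dimensional systems, either near the fluid limit~\cite{Hatta} or at first order in the number of collisions~\cite{KWW,Ambrus,Bachmann,Soloveva}. To our knowledge, neither limit of the damping has been calculated for rapidity-odd flow.

In this work we derive the driver and calculate both limits. Both assumptions behind Eq.~(\ref{eq:ansatz}) fail for the response to a tilt. The viscous correction is enhanced by two powers of $\ln\Kn$, and the dilute response starts at $1/\Kn^2$. The greater sensitivity of directed flow is thus a difference of functional form, and the leading coefficients follow without a fit.

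Section~\ref{sec:model} specifies the dynamics and the geometry. Section~\ref{sec:method} separates the driver from the response and reduces the kinetic equation for the Gubser profile. Section~\ref{sec:results} treats the ideal, viscous, and dilute regimes and compares them with Ref.~\cite{NB}. Section~\ref{sec:summary} collects the results and their limitations.

\section{Model description}
\label{sec:model}
\subsection{Kinetic Theory}
We use the metric $ds^2=-d\tau^2+d\bm x_\perp^2+\tau^2d\eta^2$, with $x$ along the impact parameter. The symbols $\eta$, $y$, and $\eta_v$ denote space-time rapidity, momentum rapidity, and shear viscosity. Massless partons obey $p^\mu\partial_\mu f=\cC[f]$, where $\cC$ is local and covariant and conserves energy and momentum. We absorb constants into $f$, so that $T^{\mu\nu}=\int_pp^\mu p^\nu f$ with $\int_p=\int d^2p_T\,dy$.

Where an explicit kernel is needed, we take
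\begin{equation}
 \cC[f]=-\frac{E}{\tau_R}\,\cN f,\qquad \tau_R=\frac{5\eta_v/s}{T}.
 \label{eq:kernel}
\end{equation}
Here $E=-u\cdot p$, $u^\mu$ is the Landau velocity, the energy density is $\eps\propto T^4$, and $\eta_v/s$ is constant. The operator $\cN$ acts on the momentum direction in the Landau frame and multiplies spherical harmonics of degree $l$ by $\nu_l$, with $\nu_0=0$ and $\nu_2=1$. Momentum is conserved because the energy flux vanishes in that frame.

The choice $\nu_{l\geq1}=1$ is the isotropization-time approximation~\cite{KWW}, which gives the same $T^{\mu\nu}$ as the relaxation-time approximation~\cite{Ambrus}. The choice $\nu_l=l(l+1)/6$ is angular diffusion, a model of small-angle scattering. Kernels with $l$-dependent rates are also studied in Ref.~\cite{Soloveva}.

\subsection{Tilted Geometry}
\label{sec:geometry}
The partons start with $y=\eta$ and with an azimuthally isotropic momentum distribution at each point. For the kernel~(\ref{eq:kernel}) we send the initial time $\tau_0$ to zero.

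By a \emph{tilted} fireball we mean one in which each slice of fixed $\eta$ is symmetric under a rotation by $\pi$ about its own center, located at $x=X(\eta)$. The density and shape of the slices may depend on $\eta$. In a symmetric collision $X$ is odd in $\eta$ and the other slice parameters are even.

Numerical coefficients will refer to the profile
\begin{equation}
 \tau\eps\big|_{\tau\to0}\propto(1+r^2/R^2)^{-3},
 \label{eq:profile}
\end{equation}
where $r$ is the distance from the center and $R$ is the rms radius. Under Eq.~(\ref{eq:kernel}) such a slice evolves with Gubser symmetry~\cite{Gubser,GubserYarom,Denicol}. We define
\begin{equation}
 \Kn=\frac{5\eta_v/s}{R\;T(\tau=R,r=0)}.
 \label{eq:Kn}
\end{equation}

\section{Analysis Method}
\label{sec:method}
\subsection{Directed Flow and Momentum Flux}
We study the $p_T$-weighted directed flow and its slope,
\begin{equation}
 v_1(y)=\frac{\av{p_x}}{\av{p_T}}=\frac{dP_x/dy}{E_T},\qquad
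 F=\frac{dv_1}{dy}\Big|_{y=0},
\end{equation}
where $E_T$ is the final transverse energy per unit rapidity. The mean $\av{p_x}$ is measured~\cite{STAR2018}, and it obeys a conservation law. Integrating $\nabla_\mu T^{\mu x}=0$ over the transverse plane gives
\begin{equation}
 \partial_\tau\!\int\! d^2x\,\tau T^{\tau x}
 +\partial_\eta\!\int\! d^2x\,\tau T^{\eta x}=0 .
\end{equation}
The first integral is initially zero. It tends to $dP_x/dy$ at late times, because $\eta\to y$ for outgoing particles. Therefore
\begin{equation}
 \frac{dP_x}{dy}=-\frac{dJ}{dy},\qquad
 J=\int\frac{d\tau}{\tau}\int d^2x\;T^x{}_\eta .
 \label{eq:flux}
\end{equation}

\subsection{Separation of Driver and Response}
We expand in rapidity gradients at fixed $\Kn$. At zeroth order each slice evolves as a boost-invariant system. The flux $J$ changes sign under $\eta\to-\eta$, so it contains only odd numbers of derivatives.

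At first order $J$ is linear in $X'$ and in the derivatives of the other slice parameters. Translation invariance makes the coefficients independent of $X$. A rotation by $\pi$ reverses $J$ and $X'$ and leaves the other parameters unchanged, so only $X'$ can appear. Hence $J=-KX'$ and
\begin{equation}
 \frac{dP_x}{dy}=\frac{d}{dy}\big[K(y)X'(y)\big]+O(\partial_y^4).
 \label{eq:master}
\end{equation}
The coefficient $K$ is a property of the boost-invariant slice. No assumption on $\Kn$ was made. In particular, a linear tilt on a rapidity plateau produces no $\av{p_x}$.

In a conformal theory with a given slice shape, dimensional analysis gives
\begin{equation}
 K=\frac{E_T}{R}\,\cK(\Kn).
\end{equation}
Suppose that only the normalization and center of the slices vary with rapidity, and let $\Sigma^{-2}=-E_T''/E_T$ at $y=0$. Equation~(\ref{eq:master}) gives $F=(K''X'+KX''')/E_T$ with $K''=E_T''\,dK/dE_T$. Thus
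\begin{equation}
 F=-\frac{X'}{R\,\Sigma^2}\,\cR+\frac{X'''}{R}\,\cK,\qquad
 \cR=\frac{d(E_T\cK)}{dE_T},
 \label{eq:slope}
\end{equation}
where the derivative is taken at fixed $R$ and $\eta_v/s$. For a linear tilt the slope is the product of the \emph{driver} $-X'/(R\Sigma^2)$ and the \emph{response} $\cR(\Kn)$.

\subsection{Reduction for the Gubser Profile}
\label{sec:reduction}
We set $R=1$ and use the Weyl map to $dS_3\times\mathbb R$~\cite{GubserYarom},
\begin{gather}
 ds^2/\tau^2=-d\rho^2+c^2d\Omega^2+d\eta^2,\nonumber\\
 \sinh\rho=\frac{\tau^2-r^2-1}{2\tau},\quad
 \frac x\tau=c\,n_1,\quad \frac1\tau=c\,(n_3-h).
 \label{eq:map}
\end{gather}
Here $c=\cosh\rho$, $h=\tanh\rho$, and $\bm n$ is a point on the unit sphere. Functions of $\rho$ are understood to be rescaled by powers of $\tau$, a dot means $d/d\rho$, and $\eps_0=\eps(\rho=0)$. The collision rate becomes
\begin{equation}
 w=\tau/\tau_R=(\eps/\eps_0)^{1/4}/\Kn .
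\end{equation}

The untilted solution $f_0(\rho,p_\Omega,p_\eta)$ is at rest in these coordinates, with $E^2=p_\Omega^2/c^2+p_\eta^2$~\cite{Denicol}. Let $\mu=p_\eta/E$ and $\bar\mu=\sqrt{1-\mu^2}$. The moment $\Phi(\rho,\mu)=\int dE\,E^3f_0$ obeys
\begin{equation}
 \cD\Phi=-w\,\cN\Phi,\qquad
 \cD=\partial_\rho+h\bar\mu^2(\mu\partial_\mu+4).
 \label{eq:bg}
\end{equation}
With $\av{\cdots}$ the integral over momentum directions, we have $\eps=\av{\Phi}$, $P_L=\av{\mu^2\Phi}$, and $P_T=(\eps-P_L)/2$. Energy conservation reads $\dot\eps=-2h(\eps+P_T)$.

For the tilted fireball we write $f=f_0(x-X(\eta))+X'g$. The correction $g$ is boost invariant, odd in $\mu$, and initially zero. It obeys the linearized Boltzmann equation with source $p^\eta\partial_xf_0$. By Eq.~(\ref{eq:map}), the translation is a rotation of the sphere minus a de Sitter boost,
\begin{equation}
 \partial_x=(n_3\partial_{n_1}-n_1\partial_{n_3})
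 -(n_1\partial_\rho+h\,\nabla n_1\!\cdot\!\nabla).
 \label{eq:killing}
\end{equation}
The rotation leaves $f_0$ invariant. The boost changes $\rho$ by $n_1$ and $p_\Omega$ by $hp_\Omega n_1+Ee_1$, where $e_1$ is the component of $\nabla n_1$ along the direction of motion on the sphere.

The source therefore contains only the structures $n_1$ and $e_1$. Along a great circle their derivatives are $e_1$ and $-n_1$, so the ansatz $\int dE\,E^3g=\cA\,n_1+\cB\,e_1$ closes:
\begin{align}
 \cD\cA-\frac{\bar\mu}{c}\cB
 &=-\mu\dot\Phi-w\big[\cN\cA+V(\cL_3\cN-\cN\cL_4)\Phi\big],\nonumber\\
 \cD\cB+\frac{\bar\mu}{c}\cA
 &=\frac{\mu\bar\mu}{c}(\mu\partial_\mu+4)\Phi-w\,\cN_1\cB .
 \label{eq:AB}
\end{align}
Here $\cN_1$ is $\cN$ restricted to the first azimuthal harmonic. The term with $V$ accounts for the longitudinal velocity $u^\eta=X'Vn_1$ of the Landau frame, and $\cL_k=k\mu-\bar\mu^2\partial_\mu$ generates longitudinal boosts of $\int dE\,E^{k-1}f$.

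The new orthonormal components of the stress tensor are $T^{\rho\eta}=X'a\,n_1$ and $T^{i\eta}=X'b\,\nabla^in_1$, with
\begin{equation}
 a=\av{\mu\cA}=(\eps+P_L)V,\qquad b=\tfrac12\av{\mu\bar\mu\cB}.
\end{equation}
The first moment of the $\cA$ equation expresses conservation of longitudinal momentum,
\begin{equation}
 \dot a+2ha-2b/c=-\dot P_L .
 \label{eq:a}
\end{equation}

The flux $J$ is Weyl invariant. Contraction with Eq.~(\ref{eq:killing}) gives the density $X'\{an_1^2+cb\,[n_3-h(1-n_1^2)]\}$, to be integrated with $c^2d\rho\,d\Omega$. The physical region $\tau>0$ is the cap $n_3>h$. Integrating over the cap, we find
\begin{gather}
 K=-\frac\pi3\int d\rho\;c^2\,(Ua+Wcb),\label{eq:K}\\
 U=2-3h+h^3,\qquad W=3-4h+h^4 .\nonumber
\end{gather}
The first term is convective transport and the second is rest-frame shear stress.

Finally, $E_T=\lim_{\tau\to\infty}\int d^2x\,\tau T^{\tau\tau}$. In this limit $r-\tau\to-\sinh\rho$ and the transverse Lorentz factor tends to $\tau/c$, so
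\begin{equation}
 E_T=2\pi\int d\rho\;(\eps+P_T)/c .
 \label{eq:ET}
\end{equation}
Equations~(\ref{eq:bg}), (\ref{eq:AB}), (\ref{eq:K}), and (\ref{eq:ET}) determine $\cK$ at every $\Kn$. They involve no moment truncation and no freeze-out prescription.

\section{Results}
\label{sec:results}
\subsection{Ideal Response}
Consider an ideal fluid at zero chemical potential, with any equation of state and any tilted profile. Along the Killing directions $x$ and $\eta$, the Euler equation reads
\begin{equation}
 u\cdot\partial\,(Tu_x)=-\partial_xT,\qquad
 u\cdot\partial\,(Tu_\eta)=-\partial_\eta T .
\end{equation}
To find $K$ it suffices to let only the center vary, so that $\partial_\eta T=-X'\partial_xT$. Then $T(u_\eta+X'u_x)$ is constant along the flow. It is initially zero, and hence $u_\eta=-X'u_x$ at all times. Equation~(\ref{eq:flux}) gives
\begin{equation}
 K_\id=\int\frac{d\tau}{\tau}\int d^2x\,(\eps+P)\,u_x^2>0 .
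 \label{eq:Kid}
\end{equation}
The rapidity-odd flow is thus fixed by the boost-invariant solution alone.

For the Gubser profile this means $V=-1$ and $b=0$, with $\eps=\eps_0c^{-8/3}$. These values satisfy Eq.~(\ref{eq:a}). In terms of the Euler beta function $\Bt$, Eqs.~(\ref{eq:K}) and (\ref{eq:ET}) give
\begin{gather}
 K_\id=\frac{8\pi}{9}\eps_0\Bt(\tfrac12,\tfrac13),\qquad
 E_T=\frac{8\pi}{3}\eps_0\Bt(\tfrac12,\tfrac{11}6),\nonumber\\
 \cK_\id=\cR_\id=\frac{8}{45}
 \left[\frac{\Gamma(1/3)}{\Gamma(5/6)}\right]^2=1.001 .
 \label{eq:idealvalue}
\end{gather}
For a peaked rapidity distribution the slope is opposite in sign to the tilt, as in simulations~\cite{Bozek2010}. It is also independent of system size at fixed $X'/R$ and $\Sigma$, in line with the similar $v_1$ measured in Cu+Cu and Au+Au collisions~\cite{STAR2008}.

\subsection{Viscous Damping for a General Profile}
\label{sec:log}
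We next consider any conformal theory whose early evolution follows a Bjorken attractor~\cite{HellerSpalinski}, with $\tau\eps$ integrable at $\tau=0$. At small $\Kn$ there is a long interval $\tau_*\ll\tau\ll R$ in which the matter is hydrodynamic and the transverse velocity is small. Since $w\propto\tau^{2/3}$ grows from order one to order $1/\Kn$ in this interval,
\begin{equation}
 \ln(R/\tau_*)=\tfrac32\ln(1/\Kn)+O(1).
 \label{eq:window}
\end{equation}
Let $\sigma(\bm x_\perp,\eta)$ be the limiting value of $\tau s$ on the attractor. We compare with the ideal fluid that has the same $\sigma$. We assume that $\sigma$ is smooth and positive, and that it decays fast enough for the transverse integrals below to converge when multiplied by $\ln^2\sigma$.

For $\tau\ll R$, energy conservation and tracelessness give $\tau P_T=\partial_\tau(\tau^2\eps)/2$ and $\tau P_L=\tau\eps-\partial_\tau(\tau^2\eps)$. The momentum equations are $\partial_\tau(\tau T^\tau{}_x)=-\tau\partial_xP_T$ and $\partial_\tau(\tau T^\tau{}_\eta)=-\tau\partial_\eta P_L$. They integrate to
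\begin{align}
 \tau T^\tau{}_x&=-\tfrac12\partial_x(\tau^2\eps),\label{eq:gx}\\
 \tau T^\tau{}_\eta&=\partial_\eta\Big[\tau^2\eps-\int_0^\tau d\tau'\,\tau'\eps\Big].
 \label{eq:geta}
\end{align}
Equation~(\ref{eq:gx}) is the universal transverse flow of Vredevoogd and Pratt~\cite{Pratt}. It depends only on the current energy density, whereas Eq.~(\ref{eq:geta}) depends on its whole history.

In the hydrodynamic interval, $\eps=\eps_\id-2\eta_v/\tau+O(\eps_\id/w^2)$, with $\eps_\id\propto\tau^{-4/3}$ and $\eta_v\tau=(\eta_v/s)\sigma$. Therefore
\begin{equation}
 \int_0^\tau\! d\tau'\tau'\eps=\tfrac32\tau^2\eps
 -2\eta_v\tau\Big[\ln\frac{\tau}{\tau_*}+O(w^{-1})\Big].
 \label{eq:taustar}
\end{equation}
We take this as the precise definition of $\tau_*$. The value $w_*=\tau_*T_\id(\tau_*)/(5\eta_v/s)$ is a pure number that characterizes the attractor.

Equations~(\ref{eq:geta}) and (\ref{eq:taustar}) show that $T^\tau{}_\eta$ acquires the correction $(2/\tau)(\eta_v/s)\,\partial_\eta\sigma\,\ln(\tau/\tau_*)$. It is carried sideways with the velocity $u_x=-(\tau/2)\partial_x\ln\sigma$, which follows from Eq.~(\ref{eq:gx}). The viscous part of the stress is then
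\begin{equation}
 \delta T^x{}_\eta=-\frac{\eta_v}{s}\,
 \frac{\partial_x\sigma\,\partial_\eta\sigma}{\sigma}\,
 \ln\frac{\tau}{\tau_*}+\cdots .
\end{equation}
The omitted first-order terms, including the Navier-Stokes shear stress, are independent of $\tau$.

We integrate with the measure $d\tau/\tau$ of Eq.~(\ref{eq:flux}). The displayed term gives $\frac12\ln^2(R/\tau_*)$, and the omitted terms give one logarithm. The stage $\tau\lesssim\tau_*$ contributes a fraction of order $(\tau_*/R)^{2/3}\sim\Kn$ of the ideal flux. The stage $\tau\gtrsim R$ inherits a relative perturbation of order $\Kn\ln\Kn$, and its time integral converges as $\int d\tau/\tau^2$. With Eq.~(\ref{eq:window}),
\begin{equation}
 \delta J=-\frac98\,\frac{\eta_v}{s}\,\ln^2\Kn
 \int d^2x\,\frac{\partial_x\sigma\,\partial_\eta\sigma}{\sigma},
 \label{eq:dJ}
\end{equation}
up to terms with fewer logarithms. The symmetry of the slices was not used. For a tilt, $\partial_\eta\sigma=-X'\partial_x\sigma$ gives
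\begin{equation}
 \delta K=-\frac98\,\frac{\eta_v}{s}\,\ln^2\Kn
 \int d^2x\,\frac{(\partial_x\sigma)^2}{\sigma}<0 .
 \label{eq:dK}
\end{equation}
The leading correction always reduces $K$, and it depends on the microscopic theory only through $\eta_v/s$.

\subsection{Viscous Damping for the Gubser Profile}
For the Gubser profile we can include the full transverse expansion and also determine the single logarithm. Define $m=c^2(\eps+P_L)(1+V)$, which vanishes for an ideal fluid. Equation~(\ref{eq:a}), energy conservation, and Eq.~(\ref{eq:K}) give the exact relations
\begin{gather}
 \dot m=2cb+2hc^2(P_L-P_T),\label{eq:m}\\
 K=\frac\pi3\int d\rho\,\big[Uc^2(\eps+P_L)-Um-Wc^3b\big].
 \label{eq:Km}
\end{gather}

At Navier-Stokes order $P_L-P_T=2\eta_vh$. The displaced slice has the velocity perturbation $-X\nabla n_1/c$ on the sphere, by Eq.~(\ref{eq:killing}). Together with $u^\eta=-X'n_1$ this gives $b=2\eta_v/c$. Hence $\dot m=4\eta_vc^2$, and at this order
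\begin{equation}
 \eta_vc^2\equiv\eta_0=\tfrac{4}{15}\eps_0\Kn
\end{equation}
is constant.

The integration constant is fixed at early times. There $h\to-1$ and the $b$ term of Eq.~(\ref{eq:m}) is suppressed by $c^{-2}$, so that $m=3c^2\eps-2\int_{-\infty}^\rho c^2\eps\,d\rho'$ for any $w$. Matching to Eq.~(\ref{eq:taustar}) gives
\begin{equation}
 m=4\eta_0(\rho+\ell),\qquad
 \ell=\ln2+\tfrac32\ln\frac{1}{w_*\Kn},
\end{equation}
where $\rho=-\ell$ is the time at which $c^{-2/3}/\Kn=w_*$. The corresponding matching for the background is discussed in Ref.~\cite{Paquet}.

The weights $(U,W)$ approach $(4,8)$ exponentially at negative $\rho$ and fall as $e^{-4\rho}$ at positive $\rho$. Logarithms therefore arise only from $-\ell<\rho<0$, where $\eps$ and $P_L$ each lie $2\eta_v$ below their ideal values for $|\rho|\gg1$. The three terms in the integral of Eq.~(\ref{eq:Km}) then change by $-16\eta_0\ell$, $-8\eta_0\ell^2$, and $-16\eta_0\ell$.

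Higher hydrodynamic orders carry extra factors $1/w\propto e^{-2(\rho+\ell)/3}$ and integrate to $O(\eta_0)$. The region $\rho<-\ell$ also gives $O(\eta_0)$. Thus
\begin{equation}
 \delta K=-\frac{8\pi}{3}\eta_0\,(\ell+2)^2+O(\eta_0).
 \label{eq:dKG}
\end{equation}
The weight $1/c$ in Eq.~(\ref{eq:ET}) prevents any logarithm in $E_T$ at this order. Dividing by Eq.~(\ref{eq:idealvalue}), we obtain
\begin{equation}
 \frac{\cK}{\cK_\id}=1-\frac{9\,\Kn}{5\,\Bt(\frac12,\frac13)}
 \ln^2\frac{\Lambda}{\Kn}+O(\Kn),
 \label{eq:hydro}
\end{equation}
with $\Lambda=(2e^2)^{2/3}/w_*$. The prefactor of $\Kn\ln^2$ equals $0.428$.

As a check, this profile has $(\eta_v/s)\sigma=4\eta_0/(1+r^2)^2$. The flat-space result~(\ref{eq:dK}) then gives $\delta K=-6\pi\eta_0\ln^2\Kn$, which is the leading term of Eq.~(\ref{eq:dKG}).

\subsection{Absence of a Single-Collision Response}
\label{sec:onehit}
The final momentum distribution is the initial one plus the changes made by all collisions. Hence
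\begin{gather}
 \frac{dP_x}{dy}=\int d\eta\;Q(\eta,y-\eta),\nonumber\\
 Q=\int\tau d\tau\,d^2x\,d^2p_T\;p_x\,\cC[f].
 \label{eq:Q}
\end{gather}
At first order in the collision rate, $\cC$ is evaluated on the free-streaming distribution. Free particles with $y=\eta$ stay in their slice, so $Q$ depends on one slice only. A rotation by $\pi$ about its center preserves that slice and reverses $p_x$. Therefore $Q=0$.

A tilted fireball thus has no directed flow at order $1/\Kn$, for any local kernel. This conclusion needs no gradient expansion, and it also holds with $p_x$ replaced by $\cos\phi$. One collision must move a particle out of its slice before a second can detect that the slices are displaced.

For classical elastic $2\to2$ scattering, the slices need not be symmetric. Let the initial distribution be a density $n(\bm x_\perp,\eta)$ times an isotropic $p_T$ spectrum that is independent of $\bm x_\perp$. At time $\bar\tau=\tau-\tau_0$, the number of collisions between transverse velocities $\bm v$ and $\bm v'$ is proportional to
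\begin{equation}
 \int d^2x\;n(\bm x_\perp-\bm v\bar\tau,\eta)\,
 n(\bm x_\perp-\bm v'\bar\tau,\eta).
\end{equation}
The shift $\bm x_\perp\to\bm x_\perp+(\bm v+\bm v')\bar\tau$ shows that this is even under $(\bm v,\bm v')\to(-\bm v,-\bm v')$. Each collision is therefore as frequent as its image under a rotation by $\pi$, and the gain and loss contributions to $Q$ vanish separately. The cancellation of odd harmonics in the loss term was found in Ref.~\cite{Bachmann}; see also Ref.~\cite{Soloveva}.

\subsection{Two-Collision Response}
We now calculate the $1/\Kn^2$ term for the Gubser profile and angular diffusion, $\cN=-\Delta/6$, where $\Delta$ is the Laplacian on momentum directions in the Landau frame.

Since $Q$ vanishes without rapidity gradients and has zero integral over $y$, expanding Eq.~(\ref{eq:Q}) identifies $J$ with the first moment of $Q$ in $y-\eta$. Momentum conservation lets us replace $y-\eta$ by $Y=y-y_u$, where $y_u$ is the fluid rapidity. As $\Delta$ is self-adjoint,
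\begin{equation}
 J=\int d\tau\,d^2x\;\frac w6\int_pfE\,\Delta(p_xY).
 \label{eq:Jcoll}
\end{equation}
Because of the explicit factor $w$, we need $f$ only to first order.

For constant four-vectors $\alpha$ and $\beta$, the gradients on the momentum sphere obey
\begin{align}
 \nabla(\alpha\!\cdot\!p)\cdot\nabla(\beta\!\cdot\!p)
 ={}&E^2\alpha\!\cdot\!\beta-(\alpha\!\cdot\!p)(\beta\!\cdot\!p)\nonumber\\
 &+E\big[(\alpha\!\cdot\!u)(\beta\!\cdot\!p)
 +(\beta\!\cdot\!u)(\alpha\!\cdot\!p)\big].
\end{align}
Also, $\Delta p_x=-2(p_x-Eu_x)$. The rapidity $y=\frac12\ln(p^+/p^-)$ is harmonic except at the two beam directions, where $p_x=0$. It follows that
\begin{equation}
 \Delta(p_xY)=-2\Big[(p_x-Eu_x)Y+\gamma E\frac{p_x}{p_T}\sinh Y\Big],
\end{equation}
with $\gamma^2=1+u_\perp^2$.

At large $\Kn$, diffusion keeps the distribution narrow in $\mu$, with variance of order $1/\Kn$. We work in the rest frame of the untilted slice, with $z$ along the beam and $\psi$ the momentum azimuth measured from the radial direction. To leading order $\sinh Y=Y=p_z/p_T-u_z/\gamma$, where $u_z=T^{0z}/\eps$. Using the Landau condition, the momentum integral in Eq.~(\ref{eq:Jcoll}) becomes
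\begin{equation}
 -2\int_pfEp_zN_x+2u_z\int_pfE^2\frac{p_x}{p_T}.
 \label{eq:local}
\end{equation}
With $q=p_T/E=\gamma+u_\perp\cos\psi$, the vector $\bm N$ has the radial and azimuthal components
\begin{equation}
 N_r=\gamma\Big[\frac{\cos\psi}{q}+\partial_\psi\frac{\sin\psi}{q}\Big],\quad
 N_\varphi=\frac{\sin\psi}{q}+\frac{\gamma\sin\psi}{q^2}.
\end{equation}

The $\psi$ averages, denoted by a bar, follow from $\overline{1/q}=1$:
\begin{gather}
 \overline{N_r}=-\frac{\gamma u_\perp}{\gamma+1},\qquad
 \overline{p_r/p_T}=\frac{u_\perp}{\gamma+1},\nonumber\\
 \overline{N_r\cos\psi}=\gamma,\qquad \overline{N_\varphi\sin\psi}=1 .
\end{gather}
By Sec.~\ref{sec:reduction}, $g$ contains only the zeroth and first harmonics in $\psi$. The weight $fEp_z$ therefore has the angular distribution $T^{0z}+2T^{rz}\cos\psi+2T^{\varphi z}\sin\psi$.

Expression~(\ref{eq:local}) then equals $2(T_{\mathrm c}-2T_{\mathrm s})$. Here $T_{\mathrm c}=u_xT^{0z}$, and $T_{\mathrm s}$ is the $x$ component of the vector $(\gamma T^{rz},T^{\varphi z})$. These are the convective and shear parts of the flux $J=\int d\tau\,d^2x\,(T_{\mathrm c}+T_{\mathrm s})$, whose cap integrals appear in Eq.~(\ref{eq:K}). To leading order, therefore,
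\begin{equation}
 K=-\frac\pi9\int d\rho\;w\,c^2\,(Ua-2Wcb).
 \label{eq:K2}
\end{equation}

It remains to find $a$ and $b$ at first order. Put $h=\sin t$ and $C=\cos t=1/c$, with $|t|<\pi/2$. Free streaming gives $\eps=\eps_0C^3$, $w=C^{3/4}/\Kn$, and $E_T=4\pi\eps_0$. The leading moments of Eqs.~(\ref{eq:bg}) and (\ref{eq:AB}) are Eq.~(\ref{eq:a}) and
\begin{equation}
 \dot P_L+hP_L=\frac{w\eps}{3},\qquad
 \dot b+2hb=\frac{P_L-a}{2c}.
\end{equation}
Define $G(t)=\int_{-\pi/2}^tC^{7/4}dt'$ and $d_0=\eps_0/(3\Kn)$. The solution that vanishes initially is
\begin{align}
 cP_L&=d_0G,\nonumber\\
 c^2a&=d_0\big[\tfrac87hC^{7/4}-(1-2h^2)G/C\big],\nonumber\\
 c^2b&=d_0\big[hG+\tfrac47C^{11/4}\big].
\end{align}
Inserted into Eq.~(\ref{eq:K}), it gives zero, as Sec.~\ref{sec:onehit} requires. Inserted into Eq.~(\ref{eq:K2}), it gives $K=\pi\eps_0(I_1-I_2)/(27\Kn^2)$, where
\begin{align}
 I_1&=\frac{24}{7}\int dt\,(1-h)^2C^{3/2},\nonumber\\
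 I_2&=\int dt\;G\,C^{3/4}\Big(7h-12+\frac{10}{1+h}\Big).
\end{align}

Let $j_\nu=\int C^\nu dt=\Bt(\frac12,\frac{\nu+1}{2})$. Since $j_{7/2}=\frac57j_{3/2}$, we have $I_1=\frac{216}{49}j_{3/2}$. The factor multiplying $G$ in $I_2$ is
\begin{equation}
 -\frac{d}{dt}\big[4C^{7/4}+40(1-h)C^{-1/4}\big]-42\,C^{3/4}.
\end{equation}
We integrate the first part by parts, with vanishing boundary terms. In the second part we use $G(t)+G(-t)=j_{7/4}$ and $j_{3/4}\,j_{7/4}=8\pi/7$. This gives $I_2=\frac{300}{7}j_{3/2}-24\pi$, and so
\begin{equation}
 \lim_{\Kn\to\infty}\Kn^2\,\cK
 =\frac{2\pi}{9}-\frac{157}{441}\,\Bt(\tfrac12,\tfrac54)=0.0758 .
 \label{eq:dilute}
\end{equation}
The two-collision term is nonzero and has the sign of the ideal response.

\subsection{Driver and Damping of the Slope}
At fixed $R$ and $\eta_v/s$, $\Kn\propto E_T^{-1/4}$ in both limits. Equation~(\ref{eq:slope}) then gives $\cR=\cK-\frac14\Kn\,d\cK/d\Kn$ to the accuracy needed. Table~\ref{tab:limits} compares the result with Eq.~(\ref{eq:ansatz}).

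\begin{table}[!htbp]
\caption{Leading behavior of the damping for the Gubser profile. The middle column holds for all kernels of the form~(\ref{eq:kernel}). The coefficients in the last column are for angular diffusion.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\Kn\to0$ & $\Kn\to\infty$\\
\hline
Eq.~(\ref{eq:ansatz}) & $1-\Kn/\Kn_0$ & $\Kn_0/\Kn$\\
$\cK/\cK_\id$ & $1-0.428\,\Kn\ln^2\Kn$ & $0.0757/\Kn^2$\\
$\cR/\cR_\id$ & $1-0.321\,\Kn\ln^2\Kn$ & $0.114/\Kn^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

If Eq.~(\ref{eq:ansatz}) is imposed on the slope, its parameter becomes the function $\Kn_0^{\mathrm{eff}}=\Kn\,\cR/(\cR_\id-\cR)$, with
\begin{equation}
 \Kn_0^{\mathrm{eff}}\simeq
 \begin{cases}
 3.12/\ln^2\Kn, & \Kn\to0,\\
 0.114/\Kn, & \Kn\to\infty .
 \end{cases}
\end{equation}
It tends to zero at both ends. A fitted $\Kn_0$ therefore depends on the range of the fit, and so does a viscosity inferred from it. A prefactor $\Kn^\kappa$ cannot repair this: the logarithmic derivative of $\Kn^\kappa/(1+\Kn/\Kn_0)$ drops by one between the two limits, while that of $\cR$ drops by two. Elliptic flow does have a $1/\Kn$ term~\cite{KWW,Ambrus}, so $F/v_2\propto1/\Kn$ in the dilute limit at fixed geometry.

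These results support the qualitative conclusion of Ref.~\cite{NB}, but three of its numbers need care. That work uses
\begin{equation}
 \Kn_{\mathrm{NB}}=\frac{\pi\tau_0L}{f_p\sigma_p\,dN_{\mathrm{ch}}/dy},
\end{equation}
where $L\propto N_{\mathrm{part}}^{1/3}$ is the radius, $\sigma_p$ the parton cross section, and $f_p$ the number of partons per charged hadron. Here we neglect the difference between rapidity and pseudorapidity.

First, if multiplicity is proportional to $N_{\mathrm{part}}$, then $dS/dy\propto\Kn_{\mathrm{NB}}^{-3/2}$. A size-independent slope divided by $dS/dy$ already has $\kappa=3/2$, so most of the fitted exponent comes from the normalization.

Second, if also $N_{\mathrm{part}}\propto A$, the same scaled slope relative to O+O is $16/A$. It crosses one half at $A=32$, within the quoted threshold $34.8\pm7.7$, without any change in the dynamics.

Third, the elliptic-flow value $0.7$ refers to the definition $1/\Kn_{\mathrm D}=c_s\sigma_p(dN/dy)/S_\perp$~\cite{Drescher}. For the same parton multiplicity and $S_\perp=\pi L^2$, we have $\Kn_{\mathrm{NB}}=(c_s\tau_0/L)\Kn_{\mathrm D}$. The conversion factor is $0.14$ for $c_s^2=1/3$, $\tau_0=0.6$~fm/$c$, and $L=2.4$~fm. The values $0.27$ and $0.7$ thus cannot be compared directly. The powers and logarithms in Table~\ref{tab:limits} are unaffected by a rescaling of $\Kn$.

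\section{Summary and outlook}
\label{sec:summary}
We derived the separation of the $p_T$-weighted directed-flow slope into a driver and a response. At leading order in rapidity gradients it follows from momentum conservation and symmetry, at any Knudsen number. For a linear tilt the driver is $-X'/(R\Sigma^2)$, and the ideal response is given by Eq.~(\ref{eq:Kid}).

The damping differs from the standard interpolation in both limits. Near the fluid limit, the viscous reduction of the longitudinal pressure accumulates from the hydrodynamization time to $\tau\sim R$ and produces the double logarithm of Eq.~(\ref{eq:dK}). This gives an analytic form to the sensitivity seen in Refs.~\cite{Bozek2011,Bozek2022}. In the dilute limit two collisions are required. For the Gubser profile the coefficients are given by Eqs.~(\ref{eq:idealvalue}), (\ref{eq:hydro}), and (\ref{eq:dilute}).

These are asymptotic results, with remainders estimated by power counting. We have not evaluated $w_*$ or the response at intermediate $\Kn$, where realistic collisions lie, and we do not refit the unweighted hadron slopes of Ref.~\cite{NB}. The double logarithm assumes constant $\eta_v/s$ and is not claimed for a fixed cross section. The single-collision cancellation does cover a fixed cross section, but an initial spread in $y-\eta$ or nonlocal collisions can lift it.

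A numerical solution of Eqs.~(\ref{eq:bg}) and (\ref{eq:AB}) would give the complete response curve. A parton cascade can test the dilute result directly: with $y=\eta$ initially and the geometry held fixed, $v_2$ should vanish linearly with $\sigma_p$, while the directed-flow slope should have no linear term.

\end{document}
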